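# Regularized Relative Entropy of Entanglement from One Copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative entropy of entanglement $E$ is not additive, and the quantity with an operational meaning is its regularization $E^\infty$. We determine how far apart the two can be, uniformly in the dimensions and in the number of parties. Every state satisfies $E\le 2E^\infty+c_0$, where $c_0$ is less than half a bit, and the factor $2$ is optimal. The constant $c_0$ cannot be traded for a larger factor, because $E/E^\infty$ is unbounded already for two qubits. Among states with $E^\infty\le\varepsilon$, the supremum of $E$ has exact order $\varepsilon\log(1/\varepsilon)$ as $\varepsilon\to0$. The upper bounds come from complex interpolation between two conjugate copies of a state.

## I. Introduction

Two mechanisms bring many copies of an entangled state closer to the separable states than a single copy would suggest:

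- **Pairing:** each party entangles its shares of two different copies.
- **Collective dephasing:** one party applies the same random phase to all $k$ copies, which costs only $O(\log k)$ in entropy.

Both make the relative entropy of entanglement [1] and its regularization,

$$E(\rho)=\min_{\sigma\ \mathrm{separable}}D(\rho\|\sigma),\qquad E^\infty(\rho)=\lim_{k\to\infty}\frac1kE(\rho^{\otimes k}),$$

differ from each other. That they can differ has been known since the work of Vollbrecht and Werner [2]. This article answers the quantitative question left by their example: how much can regularization lower $E$? In particular, is there a universal $c>0$ with $E^\infty\ge cE$?

We will show that there is no such $c$, but that this failure is confined to weakly entangled states. With natural logarithms, every state satisfies

$$E(\rho)\le 2E^\infty(\rho)+c_0,\qquad c_0=\log\Bigl(1+\frac4{\pi^2}\Bigr)<\frac{\log2}{2},\tag{1}$$

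and for $0<\varepsilon\le1/2$,

$$E^\infty(\rho)\le\varepsilon\quad\Longrightarrow\quad E(\rho)\le1000\,\varepsilon\log\frac1\varepsilon .\tag{2}$$

Pairing shows that the factor $2$ in (1) is optimal. Collective dephasing shows that the order in (2) is optimal. Thus, if $\mathcal F(\varepsilon)$ is the supremum of $E(\rho)$ over all finite-dimensional states with $E^\infty(\rho)\le\varepsilon$, then

$$\mathcal F(\varepsilon)=2\varepsilon+O(1)\quad(\varepsilon\to\infty),\qquad \mathcal F(\varepsilon)=\Theta\Bigl(\varepsilon\log\frac1\varepsilon\Bigr)\quad(\varepsilon\to0).\tag{3}$$

## II. Relative entropy of entanglement

A *system* is a finite-dimensional Hilbert space $\mathbb H=\mathbb H_1\otimes\dots\otimes\mathbb H_n$ shared by $n\ge2$ parties. In a tensor product of systems, party $i$ holds all the $i$th factors. A *product vector* is one that factors across the parties, and $\mathrm{Sep}$ is the convex hull of the projectors onto product vectors. We write $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$. A bar denotes entrywise conjugation in fixed bases of the $\mathbb H_i$. Conjugation and the discarding of a system both preserve separability.

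For $M\ge0$ and an arbitrary operator $Z$, put

$$h(M)=\max_{\tau\in\mathrm{Sep}}\operatorname{tr}\tau M,\qquad \|Z\|_\times=h(ZZ^*)^{1/2},\qquad g(Z)=\|Z\otimes\bar Z\|_\times .$$

Then $\|Z\|_\times$ is the maximum of $\|\phi^*Z\|$ over unit product vectors $\phi$, so it is a norm. Clearly $h(M\otimes I)=h(M)$ and $h(M\otimes N)\ge h(M)h(N)$. Hence

$$\|Z\otimes I\|_\times=\|Z\|_\times\le g(Z)^{1/2}.\tag{4}$$

It is enough to prove (1) and (2) for $\rho>0$. Indeed, $E$ is continuous [3]. Moreover, mixing $\rho$ with the maximally mixed state does not increase $E^\infty$, because the tensor powers of this operation preserve separability.

Earlier lower bounds on $E^\infty$, such as those of Piani [4] and of Brandão, Christandl and Yard [5], use locally restricted measurements and deteriorate with the dimension. The corresponding question for $h$ was studied by Montanaro [6] and by Lancien and Winter [7]. It was recently settled by the conjugate-pairing theorem of [8], which we will use. That theorem quickly bounds $E^\infty$ from below by half the *measured* relative entropy of entanglement; see (14). A bound of the same kind for the conditional entanglement of mutual information appears in [9].

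The measured relative entropy is in general strictly smaller than $D$, so these results do not give (1). We know of no earlier bound on $E$ by a function of $E^\infty$ alone. For families of free states with a multiplicative support function, Beigi, Rubboli and Tomamichel [10] decide from one copy whether regularization is needed. Their hypothesis fails for separable states.

## III. Failure of additivity

Our first example is a standard extension of the one in [2], which is the case $s=1$.

**Example 1 (Pairing).** Let $1\le s<d$, $\mathbb H_1=\mathbb C^d$ and $\mathbb H_2=\Lambda^s\mathbb C^d$. Let $P$ project onto the copy of $\Lambda^{s+1}\mathbb C^d$ in $\mathbb H$, and let $\rho=P/\operatorname{tr}P$. For unit vectors $u,v$,

$$\|P(u\otimes v)\|^2=\frac{\|u\wedge v\|^2}{s+1}\le\frac1{s+1}.$$

Measuring $P$ therefore gives $E(\rho)\ge\log(s+1)$.

Now let each party maximally entangle its shares of two copies. The resulting product vector passes the test $P\otimes P$ with probability

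$$p=\frac{\operatorname{tr}P}{\dim\mathbb H}=\frac{d-s}{d(s+1)}.$$

Average its projector over $\mathrm U(d)\times\mathrm U(d)$, with one factor acting on each copy. The average is separable. The irreducible representation $\Lambda^{s+1}\mathbb C^d$ occurs only once in $\mathbb H$, so the average commutes with $P\otimes P$ and equals $p\,\rho\otimes\rho$ on its range. Thus

$$E^\infty(\rho)\le\tfrac12E(\rho\otimes\rho)\le\tfrac12\log\frac{d(s+1)}{d-s}.$$

Pirandola [11] used collective dephasing to separate $E$ from $E^\infty$ for certain two-qubit states. We apply the same mechanism to a family for which the ratio diverges.

**Example 2 (Collective dephasing).** For $r,s>0$, let $v_s=|00\rangle+s|11\rangle$ and

$$\varrho(s)=\frac{v_sv_s^*+r|01\rangle\langle01|+r|10\rangle\langle10|}{1+2r+s^2}.$$

The state $\varrho(r)$ is separable, being the average over $\theta$ of the projectors onto

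$$(|0\rangle+\sqrt r\,e^{i\theta}|1\rangle)\otimes(|0\rangle+\sqrt r\,e^{-i\theta}|1\rangle).$$

We will be interested in $\rho_r=\varrho(2r)$.

**Theorem 3.** *For all sufficiently small $r>0$,*

$$E^\infty(\rho_r)\le6r^2,\qquad E(\rho_r)>r^2\log\frac1r .$$

*In particular, $E/E^\infty$ is unbounded on entangled two-qubit states.*

*Proof.* On $k$ copies, let $\mathcal P$ remove all coherences between different values of the number of ones held by the first party. This map is an average of $k+1$ local unitary conjugations. It therefore preserves separability and raises entropy by at most $\log(k+1)$. Consequently

$$E(\rho_r^{\otimes k})\le\log(k+1)+D\bigl(\mathcal P\varrho(2r)^{\otimes k}\,\big\|\,\mathcal P\varrho(r)^{\otimes k}\bigr).$$

Specify which copies are in $|01\rangle$ and which in $|10\rangle$, and suppose $l$ copies remain. The uniform superposition of the strings with $j$ of these in $|11\rangle$ and $l-j$ in $|00\rangle$ is an eigenvector of $\mathcal P\varrho(s)^{\otimes k}$. Its eigenvalue is

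$$\binom lj s^{2j}r^{k-l}(1+2r+s^2)^{-k},$$

and these vectors span the support. The ratio of the eigenvalues at $s=2r$ and $s=r$ is at most $4^j$. The mean of $j$ at $s=2r$ is at most $4r^2k$. Hence $E^\infty(\rho_r)\le4r^2\log4\le6r^2$.

For the second claim, put $\delta=r^2\log(1/r)$. Suppose that, along a sequence $r\to0$, some separable $\tau$ has $D(\rho_r\|\tau)\le\delta$. Write the compression of $\tau$ to $\operatorname{span}\{|00\rangle,|11\rangle\}$ as $(1-b)B$ with $\operatorname{tr}B=1$. Let $a=2r/(1+2r+4r^2)$ and $\psi=v_{2r}/\|v_{2r}\|$. By data processing,

$$\delta\ge D\bigl((a,1-a)\,\|\,(b,1-b)\bigr)+(1-a)\langle\psi,(-\log B)\psi\rangle.\tag{5}$$

The first term is at least $(\sqrt a-\sqrt b)^2$. Since $\delta=o(r)$, we get $b=(2+o(1))r$. Every product vector, and hence every separable state, satisfies

$$|\tau_{00,11}|\le\tfrac12(\tau_{01,01}+\tau_{10,10}).$$

So the off-diagonal entry of $B$ has modulus at most $(1+o(1))r$.

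Diagonalize $B=(1-\mu)\chi\chi^*+\mu\chi'\chi'^*$ with $\mu\le1/2$. As $-\log B\ge\mu I$, (5) gives $\mu\le\delta/(1-a)=o(r)$. The off-diagonal entry of $\chi\chi^*$ therefore has modulus at most $(1+o(1))r$, whereas that of $\psi\psi^*$ is $(2+o(1))r$. It follows that

$$|\langle\chi',\psi\rangle|=\|\psi\psi^*-\chi\chi^*\|\ge(1-o(1))r.$$

Now (5) gives $\delta\ge(1-a)|\langle\chi',\psi\rangle|^2\log(1/\mu)\ge(2-o(1))\delta$, a contradiction. Finally, $E^\infty(\rho_r)>0$ because $\rho_r$ is entangled [4]. ∎

## IV. Product vectors and conjugate pairs

The main result of this section, Theorem 6, is the conjugate-pairing theorem of [8], and we claim no novelty for it. We include a proof of the form we need so that the article is self-contained.

For $M,\alpha\ge0$, let

$$Q(M,\alpha)=\operatorname{tr}(M\alpha^{1/2}M\alpha^{1/2}).$$

This function is multiplicative under tensor products and homogeneous of degree one in $\alpha$. It is increasing in $\alpha$ because the square root is operator monotone. The first lemma is a form of Haagerup's Cauchy–Schwarz inequality.

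**Lemma 4.** *Let $M,N\ge0$ act on two systems. Let $y$ be a vector in their tensor product, with reduced operators $\alpha$ and $\alpha'$. Then*

$$\langle y,(M\otimes N)y\rangle^2\le Q(M,\alpha)\,Q(N,\alpha').$$

*If $\alpha$ factors across the parties, then $Q(M,\alpha)\le h(M\otimes\bar M)\operatorname{tr}\alpha$.*

*Proof.* With a Schmidt decomposition $y=\sum_ls_lu_l\otimes v_l$,

$$\langle y,(M\otimes N)y\rangle=\sum_{l,l'}s_ls_{l'}\langle u_l,Mu_{l'}\rangle\langle v_l,Nv_{l'}\rangle.$$

Cauchy–Schwarz gives the first claim. For the second, $Q(M,\alpha)=\langle w,(M\otimes\bar M)w\rangle$, where $w$ is the vectorization of $\alpha^{1/2}$. This is a product vector with $\|w\|^2=\operatorname{tr}\alpha$. ∎

The next lemma conditions on a few measured sites, as in the work of Brandão and Harrow [12]. It uses the quantum substate theorem [13] in the following form. For states $\rho,\pi$ with $D(\rho\|\pi)<\infty$ and $0<\delta\le1/2$, there is a state $\rho'$ with

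$$\|\sqrt\rho\sqrt{\rho'}\|_1^2\ge1-\delta,\qquad\rho'\le2e^{(D(\rho\|\pi)+1)/\delta}\pi.\tag{6}$$

**Lemma 5.** *Fix $n,d\ge2$ and $0<\eta<1$. There is $c>0$ such that the following holds for all large $k$. Given unit vectors $x_1,\dots,x_n\in(\mathbb C^d)^{\otimes k}$, there are a set $J$ of $m$ sites, with $ck\le m\le k/2$, and for each $i$ at most $e^{\eta m}$ vectors $x_{ia}$ of norm at most one, such that:*

1. *$\|x_i-\sum_ax_{ia}\|\le\eta$;*
2. *the reduced operator of $x_{ia}$ on $J$ is at most $e^{\eta m}$ times a tensor product of single-site states.*

*Proof.* Fix a measurement on $\mathbb C^d$ whose $d^2$ elements form a basis of the $d\times d$ matrices. Let $X$ be its outcome on a site $A$, and let $B$ be any other quantum system. Expansion in the dual basis and Pinsker's inequality give

$$\|\omega_{AB}-\omega_A\otimes\omega_B\|_1\le C\sqrt{I(X{:}B)},$$

where $C$ depends only on $d$. By the Alicki–Fannes inequality [14], $I(A{:}B)$ tends to zero with the left side, uniformly in $B$. Also $I(A{:}B)\le2\log d$. So for each $\theta>0$ there is $C_\theta$, independent of $B$, with

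$$I(A{:}B)\le\theta+C_\theta I(X{:}B).\tag{7}$$

Put the sites in uniformly random order $A_1,\dots,A_k$, with outcomes $X_1,\dots,X_k$. Let $\mathbb E$ denote the average over the order, summed over the $n$ vectors. The function

$$u(j)=\mathbb E\,H(X_{j+1}\mid X_{\le j})$$

is nonincreasing, with values in $[0,2n\log d]$. Fix an integer $L\ge4$. Among the numbers $p=\lfloor k/L^{2L+1}\rfloor L^{2l}$, $0\le l<L$, at least one satisfies

$$u(p)-u(L^2p)\le\frac{2n\log d}L .$$

For this $p$, let $J$ consist of the last $m=Lp$ sites. For large $k$ we have $k/(2L^{2L})\le m\le k/2$, and $J$ avoids the first $L^2p+1$ sites.

Take $v\in J$, and let $B_v$ consist of the sites of $J$ preceding $v$. For $p\le j<L^2p$, the chain rule gives

$$I(X_v{:}B_v\mid X_{\le p})\le I(X_v{:}X_{p+1}\cdots X_j\mid X_{\le p})+I(X_v{:}B_v\mid X_{\le j}).$$

By exchangeability, applying $\mathbb E$ to the right side gives

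$$u(p)-u(j)+\mathbb E\,I(X_{j+1}{:}B_v\mid X_{\le j}).$$

The last terms sum over $j$ to at most $nm\log d$. Averaging over $j$, we obtain $\mathbb E\,I(X_v{:}B_v\mid X_{\le p})\le4n(\log d)/L$. By (7), we may now fix an order such that each of the $n$ vectors satisfies

$$\sum_{v\in J}I(A_v{:}B_v\mid X_{\le p})\le\zeta m,\qquad\zeta=n\theta+\frac{4nC_\theta\log d}L.\tag{8}$$

Consider one vector $x=x_i$. For an outcome string $a$ on the first $p$ sites, let $K_a$ be the positive square root of the corresponding measurement element, and let $w_a=\|K_ax\|^2$. Let $\rho_a$ be the conditional state on $J$, and $\pi_a$ the product of its single-site marginals. The left side of (8) equals $\sum_aw_aD(\rho_a\|\pi_a)$.

Put $\delta=\eta^2/3$. The strings with $D(\rho_a\|\pi_a)>\zeta m/\delta$ have total weight at most $\delta$. For these strings, and for those with $w_a=0$, set $y_a=0$. For every other string, (6) and Uhlmann's theorem provide a vector $y_a$ with

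$$\|y_a\|^2=w_a,\qquad\|K_ax-y_a\|^2\le2\delta w_a,$$

whose reduced operator on $J$ is at most $2e^{1/\delta+\zeta m/\delta^2}\pi_a$. Set $x_{ia}=K_ay_a$. Since $K_a$ is a contraction acting outside $J$, the same bound holds for the reduced operator of $x_{ia}$. Since $\sum_aK_a^2=I$,

$$\Bigl\|x-\sum_ax_{ia}\Bigr\|^2\le\sum_a\|K_ax-y_a\|^2\le3\delta=\eta^2.$$

There are $d^{2m/L}$ strings. To finish, choose $\theta$ and then $L$ so that $\zeta/\delta^2\le\eta/2$ and $2(\log d)/L\le\eta$, and take $k$ large. ∎

**Theorem 6 (Conjugate pairing [8]).** *For positive semidefinite operators $M_1,\dots,M_l$ on $n$-partite systems,*

$$h(M_1\otimes\dots\otimes M_l)\le\prod_{j=1}^lh(M_j\otimes\bar M_j)^{1/2}.$$

*Proof.* We may assume that each $M_j$ is nonzero, scale it so that $h(M_j\otimes\bar M_j)=1$, and pad with zeros so that all local dimensions equal $d$. Let $a_k$ be the maximum of $h(N_1\otimes\dots\otimes N_k)$, with each $N_j$ chosen from the $M$'s and their conjugates. This sequence is supermultiplicative and grows at most exponentially. Hence $a_k^{1/k}\to\gamma=\sup_ka_k^{1/k}$, and it suffices to show that $\gamma\le1$.

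Choose $N=N_1\otimes\dots\otimes N_k$ and a unit product vector $x_1\otimes\dots\otimes x_n$ attaining $a_k$. Apply Lemma 5 with any $\eta$ such that $(1+\eta)^n\le3/2$. The multilinear map $(x_1,\dots,x_n)\mapsto N^{1/2}(x_1\otimes\dots\otimes x_n)$ has norm $\sqrt{a_k}$. Replacing each $x_i$ by $\sum_ax_{ia}$ therefore changes its value by at most $\sqrt{a_k}/2$.

The expansion has at most $e^{n\eta m}$ terms $y=x_{1a_1}\otimes\dots\otimes x_{na_n}$. Apply Lemma 4 to each term across $J$ and $J^c$. Monotonicity and multiplicativity of $Q$ bound the first factor by $e^{n\eta m}$. The second factor is at most $a_{2(k-m)}\le\gamma^{2(k-m)}$. Thus

$$\tfrac12\sqrt{a_k}\le e^{5n\eta m/4}\gamma^{(k-m)/2},$$

which implies

$$\log\gamma\le3n\eta+\frac1m\log\frac{4\gamma^k}{a_k}.$$

The last term tends to zero because $m\ge ck$. Now let $\eta\to0$. ∎

## V. Interpolation

We will use Hirschman's form of the three-lines theorem [15]. If $f$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, then for $0<\theta<1$,

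$$\log|f(\theta)|\le\int_{\mathbb R}\bigl[(1-\theta)\beta_{1-\theta}(t)\log|f(it)|+\theta\beta_\theta(t)\log|f(1+it)|\bigr]dt,\tag{9}$$

where

$$\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}.$$

By choosing a norming functional, the same holds for vector-valued $f$. We need the two probability densities

$$\beta_{1/2}(t)=\operatorname{sech}\pi t,\qquad\beta(t):=\lim_{\theta\to0}\beta_\theta(t)=\frac\pi4\operatorname{sech}^2\frac{\pi t}2,$$

and the standard integrals

$$\int\beta(t)e^{ity}dt=\frac y{\sinh y},\qquad\int\beta(t)\cosh\frac{\pi t}2\,dt=\frac\pi2 .$$

### A. Lower bounds via interpolation

Call a matrix function $Y(z)$ *admissible* for a state $\omega>0$ if it is a finite sum $\sum_le^{\lambda_lz}Y_l$ with real $\lambda_l$ and

$$Y(0)=I,\qquad\|Y(it)\,\omega^{(1-it)/2}\|_2=1\quad(t\in\mathbb R).$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The last condition is automatic when $Y(it)$ is unitary. The limit $\theta\to0$ in the following proof is a device of Sutter, Berta and Tomamichel [16].

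**Lemma 7.** *Let $\omega>0$ be a state on $k$ systems, with marginals $\omega_1,\dots,\omega_k$. If $Y=Y_1\otimes\dots\otimes Y_k$ is admissible for $\omega$ and each $Y_j(0)=I$, then*

$$E(\omega)\ge\sum_{j=1}^k\Bigl[2\operatorname{Re}\operatorname{tr}\omega_jY_j'(0)-\int\beta(t)\log g\bigl(Y_j(1+it)\bigr)\,dt\Bigr].$$

*Proof.* Let $\tau$ attain $E(\omega)$. Then $\tau>0$, since $D(\omega\|\tau)$ is finite. The function

$$f(z)=\operatorname{tr}\bigl[\omega^{1/2}\tau^{z/2}Y(z)\,\omega^{(1-z)/2}\bigr]$$

is entire and bounded on the strip, with

$$f(0)=1,\qquad f'(0)=\operatorname{tr}\omega Y'(0)-\tfrac12E(\omega).$$

Cauchy–Schwarz gives $|f(it)|\le1$. Together with Theorem 6, it also gives

$$|f(1+it)|^2\le\operatorname{tr}\bigl[\tau\,Y(1+it)Y(1+it)^*\bigr]\le\prod_jg\bigl(Y_j(1+it)\bigr).$$

Insert these bounds in (9), divide by $\theta$, and let $\theta\to0$. The left side tends to $\operatorname{Re}f'(0)$. On the right, Fatou's lemma applies because the logarithm is bounded above and $\beta_\theta(t)\le(\pi/2)\operatorname{sech}\pi t$ for $\theta\le1/2$. ∎

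In particular, if $Y$ is admissible for $\rho$, then $Y^{\otimes k}$ is admissible for $\rho^{\otimes k}$, and so

$$E^\infty(\rho)\ge2\operatorname{Re}\operatorname{tr}\rho Y'(0)-\int\beta(t)\log g\bigl(Y(1+it)\bigr)\,dt.\tag{10}$$

### B. From one copy to a conjugate pair

The optimality condition for the closest separable state controls a certain family of operators $M_t$ on average over $t$, for each fixed separable state. This family also underlies the criterion in [10]. We need more: a bound for each $t$ separately, and on two copies. The next lemma obtains both by interpolating between the copies.

**Lemma 8.** *Let $\rho>0$, $\sigma_0\in\mathrm{Sep}$ and $0<\lambda\le1$. Let $\sigma$ minimize $D(\rho\|\cdot)$ over $(1-\lambda)\sigma_0+\lambda\,\mathrm{Sep}$. Put*

$$W(z)=\sigma^{-z}\rho^z,\qquad\kappa(s)=\frac2\pi\Bigl(\frac2\pi+\cosh\pi s\Bigr).$$

*Then for all real $a,b$,*

$$\Bigl\|W\bigl(\tfrac14+ia\bigr)\otimes\overline{W\bigl(\tfrac14+ib\bigr)}\Bigr\|_\times^2\le\frac1\lambda\sqrt{\kappa(2a)\kappa(2b)}.$$

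*Proof.* The minimum is finite, so $\sigma>0$. Define

$$M_t=W\bigl(\tfrac{1+it}2\bigr)W\bigl(\tfrac{1+it}2\bigr)^*=\sigma^{-(1+it)/2}\rho\,\sigma^{-(1-it)/2},\qquad\Xi=\int\beta(t)M_t\,dt.$$

In an eigenbasis of $\sigma$, with eigenvalues $s_p$, the Fourier transform of $\beta$ gives

$$\Xi_{pq}=\rho_{pq}\,\frac{\log s_p-\log s_q}{s_p-s_q},$$

where the quotient means $1/s_p$ if $s_p=s_q$. Hence $\operatorname{tr}\Xi\sigma=1$, and the derivative of $D(\rho\|\cdot)$ at $\sigma$ in a direction $Z$ is $-\operatorname{tr}\Xi Z$. Write $\sigma=(1-\lambda)\sigma_0+\lambda\sigma_1$ with $\sigma_1\in\mathrm{Sep}$. By optimality, every separable $\tau$ satisfies

$$\int\beta(t)\operatorname{tr}(\tau M_t)\,dt\le\operatorname{tr}\Xi\sigma_1\le\frac1\lambda.\tag{11}$$

For real $s$, split the logarithm as

$$\log\operatorname{tr}(\tau M_{t+s})=\log\frac{\beta(t+s)\operatorname{tr}(\tau M_{t+s})}{\operatorname{sech}\pi t}+\log\frac{\operatorname{sech}\pi t}{\beta(t+s)}.$$

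Apply Jensen's inequality to each term with the density $\operatorname{sech}\pi t$, and use (11). This gives

$$\int\operatorname{sech}(\pi t)\log\operatorname{tr}(\tau M_{t+s})\,dt\le\log\frac1\lambda+\log\int\frac{\operatorname{sech}^2\pi t}{\beta(t+s)}\,dt=\log\frac{\kappa(s)}\lambda.\tag{12}$$

The last equality follows from $1/\beta(t)=\frac2\pi(1+\cosh\pi t)$ and the addition formula for $\cosh$.

Let $\phi$ be a unit product vector on two copies. Its marginals $\tau_1,\tau_2$ are separable. Consider the row vector

$$\Phi(z)=\phi^*\Bigl[W\bigl(\tfrac z2+ia\bigr)\otimes\overline{W\bigl(\tfrac{1-\bar z}2+ib\bigr)}\Bigr].$$

It is entire and bounded on the strip. Since $W$ is unitary on the imaginary axis, one of the two tensor factors is unitary on each boundary line. Therefore

$$\|\Phi(1+it)\|^2=\operatorname{tr}(\tau_1M_{t+2a}),\qquad\|\Phi(it)\|^2=\operatorname{tr}(\bar\tau_2M_{t+2b}).$$

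Now (9) at $\theta=1/2$, together with (12), yields

$$\log\|\Phi(\tfrac12)\|^2\le\tfrac12\log\frac{\kappa(2a)}\lambda+\tfrac12\log\frac{\kappa(2b)}\lambda .$$

Maximizing over $\phi$ completes the proof. ∎

### C. Large entanglement via interpolation

We prove (1) in a stronger form, in which the systems may be different and arbitrarily correlated.

**Theorem 9.** *Let $\omega$ be any state on $k$ systems, with marginals $\omega_1,\dots,\omega_k$. Then*

$$E(\omega)\ge\frac12\sum_{j=1}^k\bigl(E(\omega_j)-c_0\bigr),\qquad c_0=\log\Bigl(1+\frac4{\pi^2}\Bigr).$$

*In particular, $E(\rho)\le2E^\infty(\rho)+c_0$ for every state $\rho$.*

*Proof.* By continuity, assume $\omega>0$. Let $\sigma_j$ attain $E(\omega_j)$, and put

$$Y_j(z)=\sigma_j^{-z/4}\omega_j^{z/4}.$$

Each $Y_j(it)$ is unitary, so the tensor product is admissible for $\omega$. Moreover,

$$2\operatorname{tr}\omega_jY_j'(0)=\tfrac12E(\omega_j).$$

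Lemma 8, with $\lambda=1$ and $a=b=t/4$, gives $g(Y_j(1+it))\le\kappa(t/2)^{1/2}$. By Jensen's inequality,

$$\int\beta(t)\log\kappa(t/2)\,dt\le\log\int\beta(t)\kappa(t/2)\,dt=\log\Bigl[\frac2\pi\Bigl(\frac2\pi+\frac\pi2\Bigr)\Bigr]=c_0.$$

Lemma 7 gives the first claim. For the second, take $\omega=\rho^{\otimes k}$, divide by $k$, and let $k\to\infty$. ∎

### D. Small entanglement via interpolation

When $E^\infty$ is small, the loss $c_0$ is too large. We will use a function $Y$ that stays close to the identity and detects only very large likelihood ratios. Moderate ratios will be controlled by the following overlap bound.

**Lemma 10.** *For $\rho>0$, there is a separable $\sigma_0$ with*

$$\operatorname{tr}\rho^{1/2}\sigma_0^{1/2}\ge e^{-2E^\infty(\rho)}.\tag{13}$$

*Proof.* For $M>0$, apply (10) to $Y(z)=M^{z/4}$. Since

$$M^{1/2}\otimes\bar M^{1/2}\le\tfrac12(M\otimes I+I\otimes\bar M),$$

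we have $g(Y(1+it))^2\le h(M)$. Hence

$$2E^\infty(\rho)\ge\operatorname{tr}\rho\log M-\log h(M).\tag{14}$$

By Jensen's inequality, $\operatorname{tr}(\rho M^{-1})\,h(M)\ge e^{-2E^\infty(\rho)}$. Alberti's formula [17] states that

$$\|\rho^{1/2}\sigma^{1/2}\|_1=\inf_{M>0}\tfrac12\bigl(\operatorname{tr}\rho M^{-1}+\operatorname{tr}\sigma M\bigr).$$

The expression on the right is convex in $M$ and affine in $\sigma$. The minimax theorem therefore gives

$$\max_{\sigma\in\mathrm{Sep}}\|\rho^{1/2}\sigma^{1/2}\|_1=\inf_{M>0}\tfrac12\bigl(\operatorname{tr}\rho M^{-1}+h(M)\bigr)\ge e^{-E^\infty(\rho)}.$$

Finally, Hölder's inequality with exponents $4,2,4$ gives

$$\|\rho^{1/2}\sigma^{1/2}\|_1^2\le\|\rho^{1/4}\sigma^{1/4}\|_2^2=\operatorname{tr}\rho^{1/2}\sigma^{1/2}.\qquad∎$$

**Theorem 11.** *If $0<\varepsilon\le1/2$ and $E^\infty(\rho)\le\varepsilon$, then $E(\rho)\le1000\,\varepsilon\log(1/\varepsilon)$.*

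*Proof.* Assume $\rho>0$. Take $\sigma_0$ from Lemma 10, and take $\sigma$ from Lemma 8 with $\lambda=\varepsilon$. Then $\sigma$ is separable and $\sigma\ge(1-\varepsilon)\sigma_0$. By (13) and the operator monotonicity of the square root,

$$\operatorname{tr}\rho^{1/2}\sigma^{1/2}\ge\sqrt{1-\varepsilon}\,e^{-2\varepsilon}\ge1-3\varepsilon.$$

Write the spectral decompositions $\sigma=\sum_ps_pP_p$ and $\rho=\sum_qr_qR_q$. For a function $f$ on $(0,\infty)$, define

$$[f]=\sum_{p,q}f(r_q/s_p)\,P_pR_q,$$

so that $[x^z]=W(z)$. Let $\xi$ be a random variable taking the value $r_q/s_p$ with probability $r_q\operatorname{tr}P_pR_q$. The matrices $P_pR_q$ are orthogonal in the Hilbert–Schmidt inner product, and we find

$$\operatorname{tr}\rho[f]=\mathbb Ef(\xi),\qquad\bigl\|[f]\rho^{(1-it)/2}\bigr\|_2^2=\mathbb E|f(\xi)|^2.$$

Also $\mathbb E\xi^{-1/2}=\operatorname{tr}\rho^{1/2}\sigma^{1/2}$, and

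$$\mathbb E\log\xi=D(\rho\|\sigma),\qquad\mathbb E\xi^{-1}=1,\qquad\mathbb E(1-\xi^{-1/2})^2\le6\varepsilon.\tag{15}$$

Put $\eta=\varepsilon^5$. The function $Y(z)=[(1+\eta x)^{z/8}]$ is admissible for $\rho$, so (10) gives

$$\tfrac14\,\mathbb E\log(1+\eta\xi)\le\varepsilon+\int\beta(t)\log g\bigl(Y(1+it)\bigr)\,dt.\tag{16}$$

To bound the integral, we express $Y(1+it)-I$ through the operators in Lemma 8. Fix $t$ and put $w=(1+it)/8$. For $y\notin(-\infty,-1]$,

$$|(1+y)^w-1|\le3e^{\pi|t|/8}\max(1,|y|)^{1/8}.$$

For $|y|<1$, Schwarz's lemma improves this to $3e^{\pi|t|/8}|y|$. Hence the function

$$\varphi(u)=e^{-u/4}\bigl((1+e^u)^w-1\bigr)$$

is holomorphic for $|\operatorname{Im}u|<\pi$, and there it is bounded by $3e^{\pi|t|/8}e^{-|\operatorname{Re}u|/8}$. Shifting the Fourier integral to $\operatorname{Im}u=\pm3\pi/4$ yields

$$\varphi(u)=\int\hat\varphi(a)e^{iau}da,\qquad|\hat\varphi(a)|\le8e^{\pi|t|/8}e^{-3\pi|a|/4}.$$

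Taking $e^u=\eta x$, we obtain

$$V:=Y(1+it)-I=\int\hat\varphi(a)\,\eta^{1/4+ia}\,W\bigl(\tfrac14+ia\bigr)\,da.$$

Expand $V\otimes\bar V$ as a double integral and apply Lemma 8. Since $\kappa(2a)^{1/4}\le1.02\,e^{\pi|a|/2}$,

$$g(V)^{1/2}\le\Bigl(\frac\eta\lambda\Bigr)^{1/4}\int|\hat\varphi(a)|\,\kappa(2a)^{1/4}da\le21\,\varepsilon\,e^{\pi|t|/8}.$$

The triangle inequality and (4) give $g(I+V)\le(1+g(V)^{1/2})^2$. As $e^{\pi|t|/8}\le2\cosh(\pi t/2)$, the integral in (16) is at most $42\pi\varepsilon\le132\varepsilon$. Consequently

$$\mathbb E\log(1+\eta\xi)\le532\,\varepsilon.\tag{17}$$

It remains to combine (15) and (17). For every $x>0$,

$$\log x-1+\frac1x\le\log(1+\eta x)+\Bigl(5+4\log\frac1\eta\Bigr)\bigl(1-x^{-1/2}\bigr)^2.\tag{18}$$

To see this, put $y=x^{-1/2}$. If $x\le4$, then $y\ge1/2$ and

$$\log x-1+\frac1x=(1-y)^2+2(y-1-\log y)\le(1-y)^2\Bigl(1+\frac2y\Bigr)\le5(1-y)^2.$$

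If $x\ge4$, the left side of (18) is at most $\log(1+\eta x)+\log(1/\eta)$, and $(1-y)^2\ge1/4$.

Taking expectations in (18) gives

$$E(\rho)\le D(\rho\|\sigma)\le562\,\varepsilon+120\,\varepsilon\log\frac1\varepsilon\le1000\,\varepsilon\log\frac1\varepsilon.\qquad∎$$

Both upper bounds are matched by the bipartite examples of Section III.

**Corollary 12.** *For $\varepsilon\ge1$,*

$$\log(e^{2\varepsilon}-1)\le\mathcal F(\varepsilon)\le2\varepsilon+c_0.$$

*For all sufficiently small $\varepsilon>0$,*

$$\tfrac1{12}\,\varepsilon\log\frac1\varepsilon\le\mathcal F(\varepsilon)\le1000\,\varepsilon\log\frac1\varepsilon.$$

*Proof.* The upper bounds are Theorems 9 and 11. For the first lower bound, use Example 1 with $s+1$ the largest integer strictly below $e^{2\varepsilon}$ and with $d$ large. For the second, use Theorem 3 with $6r^2=\varepsilon$. ∎

## VI. Applications

### A. Entanglement testing

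When $\rho^{\otimes k}$ is tested against a known state $\sigma^{\otimes k}$, the optimal Stein exponent is $D(\rho\|\sigma)$. So $E(\rho)$ is the exponent against the hardest independent separable source known to the tester. Against an unknown separable state of all $k$ copies, the exponent is $E^\infty(\rho)$, by the generalized quantum Stein's lemma [18], [19]. By (1), an adversary who correlates the copies in any separable way leaves an exponent of at least $(E(\rho)-c_0)/2$.

### B. Finitely many copies

Apply (1) to $\rho^{\otimes m}$ and use subadditivity. This gives

$$E^\infty(\rho)\le\frac1mE(\rho^{\otimes m})\le2E^\infty(\rho)+\frac{c_0}m .$$

Thus $\lceil c_0/\delta\rceil$ copies determine $E^\infty$ up to a factor $2$ and an additive error $\delta$, in every dimension.

### C. Entanglement cost

The entanglement cost $E_C$ of a bipartite state is at least $E^\infty$ [20]. Hence

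$$E_C(\rho)\ge\tfrac12\bigl(E(\rho)-c_0\bigr),$$

and (2) also holds with $E_C$ in place of $E^\infty$.

## VII. Further work

We have determined the leading term of $\mathcal F$ at infinity and its order at zero, but not the function itself. The best value of the constant $c_0$ in (1), and the constant in front of $\varepsilon\log(1/\varepsilon)$, remain to be found. Our argument does not address the analogous comparison between entanglement of formation and entanglement cost.

## References

[1] V. Vedral, M. B. Plenio, M. A. Rippin, and P. L. Knight, "Quantifying entanglement," *Phys. Rev. Lett.* 78 (2197 ff. volume of 1997), 2275.

[2] K. G. H. Vollbrecht and R. F. Werner, "Entanglement measures under symmetry," *Phys. Rev. A* 64 (2001), 062307.

[3] M. J. Donald and M. Horodecki, "Continuity of relative entropy of entanglement," *Phys. Lett. A* 264 (1999), 257–260.

[4] M. Piani, "Relative entropy of entanglement and restricted measurements," *Phys. Rev. Lett.* 103 (2009), 160504.

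[5] F. G. S. L. Brandão, M. Christandl, and J. Yard, "Faithful squashed entanglement," *Commun. Math. Phys.* 306 (2011), 805–830.

[6] A. Montanaro, "Weak multiplicativity for random quantum channels," *Commun. Math. Phys.* 319 (2013), 535–555.

[7] C. Lancien and A. Winter, "Flexible constrained de Finetti reductions and applications," arXiv:1605.09013.

[8] "Exact multiplicativity under conjugate pairing: QMA(k) parallel repetition, channel norms, and entanglement," arXiv:2612.47141.

[9] "Conditional entanglement of mutual information is dimension-independent faithful," arXiv:2612.41308.

[10] S. Beigi, R. Rubboli, and M. Tomamichel, "Additivity of quantum relative entropies as a single-copy criterion," arXiv:2507.05696.

[11] S. Pirandola, "Improved two-way capacity upper bounds for amplitude-damping channels," arXiv:2611.29650.

[12] F. G. S. L. Brandão and A. W. Harrow, "Product-state approximations to quantum states," *Commun. Math. Phys.* 342 (2016), 47–80.

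[13] R. Jain and A. Nayak, "Short proofs of the quantum substate theorem," *IEEE Trans. Inf. Theory* 58 (2012), 3664–3669.

[14] R. Alicki and M. Fannes, "Continuity of quantum conditional information," *J. Phys. A* 37 (2004), L55–L57.

[15] I. I. Hirschman, "A convexity theorem for certain groups of transformations," *J. Analyse Math.* 2 (1952), 209–218.

[16] D. Sutter, M. Berta, and M. Tomamichel, "Multivariate trace inequalities," *Commun. Math. Phys.* 352 (2017), 37–58.

[17] P. M. Alberti, "A note on the transition probability over C\*-algebras," *Lett. Math. Phys.* 7 (1983), 25–32.

[18] M. Hayashi and H. Yamasaki, "Generalized quantum Stein's lemma and second law of quantum resource theories," arXiv:2408.02722.

[19] L. Lami, "A solution of the generalised quantum Stein's lemma," arXiv:2408.06410.

[20] M. J. Donald, M. Horodecki, and O. Rudolph, "The uniqueness theorem for entanglement measures," *J. Math. Phys.* 43 (2002), 4252–4272.
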